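# Learning and Price Cycles in Search Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Burdett–Judd search market when firms revise their prices by noisy best replies. Simulations suggest that prices cycle instead of converging to equilibrium, but a cycle has been proved to exist only in one simple case. We prove it for every share $q\in(0,1)$ of consumers who see a single price, on all fine price grids and on the continuum, provided the noise is small. There is a periodic path close to an explicit Edgeworth cycle of period $\ln((2-q)/q)$, and nearby paths follow that cycle forever. On a fine grid with small enough noise, so does almost every path. We also classify the possible long-run outcomes, and show that the logit equilibrium with continuous prices is unstable. Average prices and profits over the cycle exceed their equilibrium levels.

**JEL Classification:** C73, D43, D83

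**Keywords:** Consumer Search; Price Dispersion; Logit Dynamic; Edgeworth Cycles.

## 1 Introduction

Identical goods sell at different prices. The standard explanation, due to Varian (1980) and Burdett and Judd (1983), is that some consumers compare prices and others do not. Firms then randomize, and the equilibrium distribution makes all posted prices equally profitable. This explanation presumes that the market can find that distribution. Hopkins and Seymour (2002) showed that adaptive firms often cannot, and the experiments of Cason, Friedman and Hopkins (2021) display persistent cycles of the kind described by Edgeworth (1925).

Knowing that an equilibrium is unstable does not tell us what happens in its place. Lahkar (2011) proved instability on finite price grids under perturbed best-response dynamics. His simulations of the logit dynamic show a limit cycle that survives as the grid is refined, but he proved that a cycle exists only in a particularly simple case. Lahkar and Riedel (2014, 2015) constructed the logit dynamic for a continuum of prices. There even local instability was left open: their 2014 paper argues from finite approximations that the logit equilibrium should be unstable and that prices should cycle.

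In this paper we prove both conjectures for the market in which consumers see one or two prices, and we compute the cycle. Revising firms undercut one another at a known speed, from the monopoly price down to the lowest equilibrium price. They then return to the monopoly price. When noise is small, this cycle attracts a fixed neighborhood of itself, and the logit dynamic has an exactly periodic path close to it. No relation between the noise and the mesh of the grid is needed.

We also obtain a global description. Every path ends up near the equilibrium or near one of an explicit sequence of cycles, in the $n$-th of which $n$ rounds of undercutting run at once. Only the first cycle survives small disturbances. On a fine grid with small enough noise, it is reached from almost every initial state.

Learning is costly for consumers. The average posted price and the average price paid are higher over the cycle than in equilibrium. Both ratios grow without bound as the share of consumers who do not compare prices goes to zero. The cycle persists when consumers slowly adjust their search.

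Our results go beyond Lahkar (2011) and Lahkar and Riedel (2014) in three ways. First, they establish cycles without a restriction on $q$ or an upper bound on the number of prices. Second, they cover all initial states. Third, they give the shape, period and time average of the cycle in closed form. The last point identifies, for this market, the time average of the Shapley polygon that Benaïm, Hofbauer and Hopkins (2009) propose as a prediction for unstable games. Biggar and Papadimitriou (2026) test the stability of a given cycle in a finite game, whereas we must find the cycle and control it as the number of strategies grows. The cycles of Maskin and Tirole (1988) are different in kind, being equilibria among forward-looking firms.

Several tools are borrowed. The quantity $X$ in the proof of Lemma 1 is modelled on the transform of Pitman (1975). The profit functions along our cycles have the shape of the peaked waves of the Camassa–Holm equation. Comparing a Sobolev norm with a maximum, as our Lyapunov function does, is part of the stability proofs for those waves in Constantin and Strauss (2000) and Lenells (2004). The passage from a limiting system to its perturbations follows the pattern in Benaïm (1999). Volume arguments are familiar in evolutionary games from Hofbauer and Sigmund (1998).

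Section 2 sets up the market and its small-noise limit. Section 3 contains the main results, and Section 4 compares prices with their equilibrium levels. Sections 5 and 6 treat exact best replies and consumer learning. Proofs are in the Appendix.

## 2 The Model and Preliminary Results

A unit mass of firms produces a homogeneous good at zero cost. A unit mass of consumers each want one unit and value it at 1. A share $q\in(0,1)$ see one price drawn from the market distribution $F$. The others see two independent draws and buy at the lower, with ties split evenly. Write $\widetilde F(p)=(F(p-)+F(p))/2$. Measured in units of $2(1-q)$, the profit from price $p$ is

$$\pi_F(p)=p\,\big(K-\widetilde F(p)\big),\qquad k=\frac{q}{2(1-q)},\quad K=k+1. \tag{1}$$

The Burdett–Judd equilibrium is $F^*(p)=K-k/p$ on $[\underline p,1]$, where $\underline p=k/K=q/(2-q)$. Put $P=\ln(1/\underline p)$. We write $\mu(F)$ for the mean of $F$, $m(F)=\sup\pi_F$ for the highest profit, and

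$$\Pi(F)=\int\pi_F\,dF=\tfrac12\int_0^1\big[(K-F)^2-k^2\big]dp$$

for average profit. The distance $d(F,G)=\int_0^1|F-G|\,dp$ metrizes weak convergence and makes the set of distributions compact.

Firms choose from the grid $\{0,1/N,\dots,1\}$ or from the interval $[0,1]$, a case we denote by $N=\infty$. Let $\nu$ be the uniform distribution on this menu. Each firm revises at rate one and makes a logit choice with noise $\eta>0$:

$$\dot F_t=L[F_t]-F_t,\qquad L[F](dp)=\frac{e^{\pi_F(p)/\eta}\,\nu(dp)}{\int e^{\pi_F/\eta}\,d\nu}. \tag{2}$$

A *path* is a solution of (2) from any distribution on the menu. Since $L$ is Lipschitz in total variation, paths exist and are unique. For fixed $\eta$ and $N$, the map $L$ is also Lipschitz in $d$, so paths depend continuously on their initial states.

We now define the cycles. For an integer $n\ge1$, let $\rho=\underline p^{1/n}$ and

$$\hat p(t)=\Big(\frac{\rho}{(1+\rho)e^t-1}\Big)^{1/2},\qquad 0\le t<P/n .$$

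Let $C_n(t)$ be the distribution on $[\underline p,1]$ whose profit function there is given by

$$\pi(p)=\frac{ke^{-t}}{1+\rho}\Big(\frac{\rho p}{\hat p(t)^2}+\frac1p\Big)\ \text{ for } \hat p(t)\le p\le \hat p(t)/\rho,\qquad \pi(\rho p)=\pi(p). \tag{3}$$

This defines a distribution because $\pi(\underline p)=\pi(1)=k$ and $|p\pi'|\le\pi$. We extend $C_n$ periodically and continuously in $t$, and write $\Gamma_n$ for its range. We also set $C_\infty\equiv F^*$ and $\Gamma_\infty=\{F^*\}$.

In log price, the function (3) has equally spaced peaks of equal height, joined by arcs of the hyperbolic cosine. Every profit function of this shape with $\pi(1)=k$ occurs in $\Gamma_n$. The *Edgeworth cycle* is $C_1$:

$$C_1(t)(p)=\begin{cases}\dfrac{e^{-t}\,(1-\underline p^2/p^2)}{1-\underline p^2}, & \underline p\le p\le\hat p(t),\\[3mm] 1-\dfrac{\underline p\,e^{-t}\,(p^{-2}-1)}{1-\underline p^2}, & \hat p(t)\le p\le1.\end{cases} \tag{4}$$

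Along it, all firms that revise at time $t$ choose $\hat p(t)$, which falls from $1$ to $\underline p$.

A path *$\varepsilon$-follows $C_n$ from time $T$* if for every $t\ge T$ there is a phase $\theta$ such that

$$d\big(F_{t+s},C_n(\theta+s)\big)\le\varepsilon\qquad\text{for all }0\le s\le1/\varepsilon .$$

It *$\varepsilon$-follows $C_n$* if this holds for some $T$.

Our method is to study limits of paths. Call a distribution *tame* if it vanishes on $[0,\underline p]$ and its profit function is Lipschitz with constant $K$. Every $C_n(t)$ is tame. A *vanishing sequence* is a sequence of paths $F^j$ with $\eta_j\to0$ and $1/N_j\to0$. A *limit path* is a locally uniform limit of one of two kinds:

- a *forward* limit of $F^j$ on $[0,\infty)$, with a tame initial state;
- an *entire* limit of $F^j_{t_j+\cdot}$ on $\mathbb R$, where $t_j\to\infty$.

Paths are 1-Lipschitz in time, so convergent subsequences always exist.

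For a tame distribution with density $f$, define

$$I(F)=\int_0^1p^3f(p)^2\,dp,\qquad J(F)=\frac{I(F)}{m(F)^2}.$$

Thus $I$ is an index of how concentrated prices are. The first lemma says that revising firms must split so as to keep all best replies equally profitable, and that this fixes the law of motion of $I$.

**Lemma 1.** *Along a limit path every $F_t$ is tame, and $m(t)=m(F_t)$ and $I(t)=I(F_t)$ are Lipschitz. There are distributions $B_t$ with $\dot F=B-F$ such that, with $R=\dot m+m$:*

*(a) for almost every $t$, $B_t$ is supported on the maximizers of $\pi_{F_t}$, and $\pi_{B_t}(p)=R(t)$ at every such maximizer $p$;*

*(b) $\dot I=-2I+2m\,\mu(B_t)$ for almost every $t$;*

*(c) along a subsequence of the approximating paths, $\mu(L[F^j_t])\to\mu(B_t)$ and $\Pi(L[F^j_t])\to R(t)$, weakly as functions of $t$.*

Put $J_n=2n\tanh(P/2n)$ and $J_\infty=P$, so that $J_1<J_2<\dots<J_\infty$. The next lemma is the central step.

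**Lemma 2.** *We have $J=J_n$ on $\Gamma_n$, and $J\ge J_1$ for every tame distribution. Along a limit path, $J$ is nonincreasing. If $J$ is constant on a time interval, then on that interval the path is a time shift of some $C_n$, $1\le n\le\infty$, and $\mu(B_t)=J_nR(t)$ almost everywhere.*

The last preliminary result carries this back to positive noise.

**Lemma 3.** *Every vanishing sequence has a subsequence for which there are $n\le\infty$ and times $T_j\to\infty$ with the following property: whenever $t_j\ge T_j$, every limit of $F^j_{t_j+\cdot}$ is a time shift of $C_n$. If $F^j_0$ converges to a tame $G$, we can arrange that $J_n\le J(G)$.*

## 3 Cycling Markets

Our main result holds for every $q\in(0,1)$. Put $\kappa=k\tanh^2(P/4)$.

**Theorem 1.** *There is an $r_0>0$ with the following property. For every $\varepsilon>0$ there are $\delta>0$ and $T$ such that, whenever $\eta<\delta$ and $1/N<\delta$:*

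*(i) every path that starts within $r_0$ of $\Gamma_1$ $\varepsilon$-follows $C_1$ from time $T$;*

*(ii) there is a periodic path that $\varepsilon$-follows $C_1$ and whose least period is within $\varepsilon$ of $P$;*

*(iii) if $N$ is finite and $N\eta\le\kappa/2$, the path from Lebesgue-almost every initial state $\varepsilon$-follows $C_1$.*

To see why the cycle is stable, consider what undercutting does to the profit function. Just below the best reply, profit rises with price. As the best reply moves down, it leaves behind just enough firms to reverse this slope. Irregularities in the profit function are therefore reflected without being amplified, while the turnover of firms erodes them.

Parts (i) and (ii) include the continuum. Part (iii) applies to any fixed fine grid once noise is small. Its reason is that the dynamic expands volume whenever revising firms spread over distant prices, and this cannot go on forever for a set of positive measure. Without any restriction on $N\eta$, we can still list all possible outcomes.

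**Theorem 2.** *For every $\varepsilon>0$ there is a $\delta>0$ such that, if $\eta<\delta$ and $1/N<\delta$, every path $\varepsilon$-follows $C_n$ for some $1\le n\le\infty$.*

The other outcomes on this list are fragile. The next result settles the question of Lahkar and Riedel (2014) for small noise.

**Proposition 1.** *Let $N=\infty$. For all sufficiently small $\eta$, every rest point of (2) is Lyapunov unstable.*

Local instability would still allow paths to stay near equilibrium. In fact a small disturbance can move the market permanently to a cycle of lower index.

**Proposition 2.** *Let $2\le n\le\infty$ and $G\in\Gamma_n$. Arbitrarily close to $G$ there is a distribution $G'$ with the following property. For every $\varepsilon>0$ there is a $\delta>0$ such that, if $\eta$, $1/N$ and $d(F_0,G')$ are below $\delta$, the path $\varepsilon$-follows $C_{n'}$ for some $n'<n$.*

## 4 Comparative Statics

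The period $P=\ln((2-q)/q)$ is measured in units of the mean time between a firm's revisions. It grows as more consumers compare prices, because undercutting then has further to go. Both $\mu$ and $\Pi$ are continuous in $d$, so long-run averages along a path that follows $C_1$ are close to the averages over $C_1$.

**Proposition 3.** *The time average of $C_1$ is*

$$\overline F(p)=1-\frac1P\ln\frac{p^2+\underline p}{(1+\underline p)\,p^2},\qquad \underline p\le p\le1 .$$

*With $h=P/2$, the ratio of the average posted price over the cycle to its equilibrium level is*

$$\frac{\sinh h\,\arctan(\sinh h)}{h^2}>1 .$$

*The corresponding ratio for average profit is at least*

$$h\coth h-\frac1h\int_0^hy\tanh y\,dy>1 .$$

*Both ratios tend to infinity as $q\to0$.*

Since every consumer buys, the profit ratio is also the ratio of average prices paid. Myopic firms thus earn more than equilibrium profits without any threat of punishment. The direction of the effect agrees with Cason, Friedman and Hopkins (2021), who observe a shift toward higher prices in their unstable treatment.

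## 5 Exact Best Replies

On a finite grid we may also set $\eta=0$. A path is then an absolutely continuous solution of $\dot F_t=L_t-F_t$, where $L_t$ is supported on the most profitable grid prices. This is the best-response dynamic, which is continuous-time fictitious play up to a change of time scale.

**Proposition 4.** *For every $\varepsilon>0$ and all sufficiently large $N$, every best-response path $\varepsilon$-follows some $C_n$. If $L_t$ is a point mass for almost every $t$, the path $\varepsilon$-follows $C_1$.*

In particular, on a fine grid every Shapley polygon that visits one best reply at a time has a time average close to $\overline F$.

## 6 Consumer Learning

Suppose now that the share of consumers who see one price adjusts according to

$$\dot q_t=\lambda H(q_t,F_t),$$

where $H$ is locally Lipschitz and $\lambda>0$. Firms' noise is fixed in money terms, so their logit weights are $\exp(2(1-q_t)\pi_{F_t}/\eta)$. Let $C_1^q$ and $\Gamma_1^q$ denote the Edgeworth cycle for share $q$ and its range. Let $\overline H(q)$ be the average of $H(q,\cdot)$ over that cycle.

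**Proposition 5.** *Suppose $0<q_1<q_2<1$ and $\overline H(q_1)>0>\overline H(q_2)$. For every $\varepsilon>0$ there are $\delta>0$ and $T$ such that the following holds. If $\eta,1/N,\lambda<\delta$, $q_0\in[q_1,q_2]$, and $F_0$ is within $\delta$ of $\Gamma_1^{q_0}$, then $q_t\in(q_1-\varepsilon,q_2+\varepsilon)$ for all $t$. Moreover, for every $t\ge T$ there is a $\theta$ with $d(F_{t+s},C_1^{q_t}(\theta+s))\le\varepsilon$ for $0\le s\le1/\varepsilon$.*

For example, let a second quote cost $\gamma>0$. Its expected saving is $\Delta(F)=\int F(1-F)\,dp$, and consumers who imitate success give $H=q(1-q)(\gamma-\Delta(F))$. The cycle average of $\Delta$ is positive. It is at most $\mu(\overline F)\le\sqrt{\underline p}$, so it vanishes as $q\to0$. The hypothesis therefore holds whenever $\gamma$ is below the cycle average of $\Delta$ for some $q$.

Hopkins and Seymour (2002) found that, when consumers learn, the only stable equilibrium is the monopoly outcome of Diamond (1971). Proposition 5 shows that the market need not end up there, since cycling prices can keep search worthwhile indefinitely.

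## 7 Conclusion

We have shown that logit learning in the Burdett–Judd market sustains an explicit Edgeworth cycle, on fine grids and on the continuum. One index, price concentration relative to the square of the highest profit, yields both the stability of this cycle and the list of all other long-run outcomes.

Two refinements remain open. At a fixed positive noise level we do not prove that the periodic path is unique, or that nearby paths converge to it exactly. They follow the cycle up to an error that vanishes with the noise and the mesh. Also, the statement about almost every initial state requires $N\eta$ to be small. Markets in which some consumers see three or more prices are a natural next step.

## Appendix A: Proofs

### Proof of Lemma 1

Shift time so that $F^j\to F$, and write $L^j_t=L[F^j_t]$ and $\pi^j=\pi_{F^j_t}$. Along a subsequence, the measures $dt\,L^j_t(dp)$ converge weakly on bounded time intervals to a measure $dt\,B_t(dp)$. Passing to the limit in (2) gives

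$$F_t=e^{s-t}F_s+\int_s^te^{u-t}B_u\,du. \tag{5}$$

Call $p\in(0,1)$ *regular* if it is not an atom of $\int e^{-|t|}B_t\,dt$. All but countably many prices are regular. By (5), a regular price is not an atom of any $F_t$. At a regular price, and at $p=1$, we thus have $F^j_t(p)\to F_t(p)$ for every $t$, and $L^j_t(p)\to B_t(p)$ weakly in $t$. At these prices $\pi(t,p)=p(K-F_t(p))$ satisfies

$$\dot\pi+\pi=p\,(K-B_t(p)). \tag{6}$$

*Step 1: the highest profit in an interval.* A *cell* is an interval $E=(a,b]$, with $a$ regular and $b$ regular or equal to 1. Let $Q^j$ be $L^j_t$ conditioned on $E$, and put

$$M^j_E(t)=\eta_j\ln\int_Ee^{\pi^j/\eta_j}d\nu_j,\qquad M_E(t)=\sup\{\pi(t,p):p\in E\text{ regular}\}.$$

Since $\nu_j(E)\le1$, Jensen's inequality gives $M^j_E\le\int\pi^j\,dQ^j\le\sup_E\pi^j$. We claim that all three terms converge to $M_E(t)$.

For a regular $p\in E$ we have $\pi^j\ge\pi(t,p)-K\varepsilon-o(1)$ on $(p-\varepsilon,p]\cap E$. The $\nu_j$-measure of this set stays away from zero, so $\liminf M_E^j\ge M_E$. Conversely, divide $E$ into finitely many cells of length at most $\varepsilon$. On one with left endpoint $a'$ we have $\pi^j\le\pi(t,a')+K\varepsilon+o(1)$. Also $\pi(t,a')\le M_E$, by continuity at $a'$. This proves the claim.

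Differentiating $M^j_E$ and using (2) gives

$$\dot M^j_E+\int\pi^j\,dQ^j=\int p\,\big(K-\widetilde L^j_t(p)\big)\,dQ^j,\qquad \int\widetilde L^j_t\,dQ^j=\frac{L^j_t(a)+L^j_t(b)}2. \tag{7}$$

Hence the $M^j_E$ are uniformly Lipschitz. In the limit, for almost every $t$,

$$\dot M_E+M_E=c(t)\Big(K-\frac{B_t(a)+B_t(b)}2\Big)\quad\text{for some }c(t)\in[a,b]. \tag{8}$$

The same convergence holds with $[0,1]$ in place of $E$, because $\pi^j\le K\varepsilon$ on $[0,\varepsilon]$. Denote that limit by $m(t)\ge k$. The right side of the first equation in (7) is then $\Pi(L^j_t)$, which gives the second statement in (c). The first follows from the definition of $B$.

Finally, $L^j_t(E)=\exp\big((M^j_E-M^j_{[0,1]})/\eta_j\big)$. Therefore $B_t(E)=0$ for almost every $t$ at which $M_E(t)<m(t)$. In the same way, $\pi^j(p)\le Kp$ shows that $B_t$ has no mass below $\underline p$.

*Step 2: tameness.* Put $X_E=2M_E-\pi(\cdot,a)-\pi(\cdot,b)$. Then $X_E\ge|\pi(\cdot,b)-\pi(\cdot,a)|$. By (6) and (8),

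$$\dot X_E+X_E=(c-a)\big(K-B_t(a)\big)-(b-c)\big(K-B_t(b)\big)\le K(b-a). \tag{9}$$

On an entire path $X_E$ is bounded, so (9) gives $X_E\le K(b-a)$. On a forward path this inequality holds at time 0 by tameness, and (9) preserves it.

Thus $\pi(t,\cdot)$ is $K$-Lipschitz on a dense set containing 1. Since $F_t$ is monotone and vanishes below $\underline p$, it is continuous and tame. It follows that $m(t)=m(F_t)$, that $\pi^j\to\pi(t,\cdot)$ uniformly for each $t$, and, by (5), that every price in $(0,1)$ is regular.

*Step 3: part (a).* Applying the end of Step 1 to cells with rational endpoints shows that $B_t$ is supported on the maximizers, for almost every $t$. Take a $t$ at which $m$ and all rational $M_E$ are differentiable and satisfy (8), and let $p$ be a maximizer. For every rational cell containing $p$, the function $m-M_E\ge0$ vanishes at $t$. Hence $\dot M_E+M_E=R(t)$. Letting $a\uparrow p$ and $b\downarrow p$ in (8), with $b=1$ if $p=1$, gives $R(t)=p(K-\widetilde B_t(p))$.

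*Step 4: part (b).* By uniform convergence, $Q^j$ concentrates near the maximizers of $\pi(t,\cdot)$ on $[a,b]$. The least and greatest of these maximizers are measurable in $t$ and do not depend on $j$. Passing to the limit in (7) again, we may therefore take $c(t)$ between them.

Write $\sigma=\partial\pi/\partial p$, and fix $s<t$. For almost every $p$, the derivative $\sigma(u,p)$ exists at $u=s$, at $u=t$ and for almost every $u$ in between. Fix such a $p$, take $E=(p,p+h]$, and let $h\downarrow0$ along a sequence.

Wherever $\sigma$ exists, $X_E/h\to|\sigma|$. Moreover $(c-p)/h\to1$ if $\sigma>0$, and $(c-p)/h\to0$ if $\sigma<0$. Multiply the equality in (9) by $2X_E/h^2$ and integrate. Dominated convergence and the right-continuity of $B_u$ give

$$\sigma(t,p)^2-\sigma(s,p)^2=\int_s^t2\sigma\,(K-B_u(p)-\sigma)\,du. \tag{10}$$

For a tame distribution, $p\sigma^2+\pi^2/p=(\pi^2)'+p^3f^2$, where the prime denotes $\partial/\partial p$. Therefore

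$$I=\int_{\underline p}^1\Big(p\sigma^2+\frac{\pi^2}p\Big)dp=\int_0^1\Big(p\sigma^2+\frac{\pi^2}p\Big)dp-k^2. \tag{11}$$

By (6), (10) and (11), $I$ is Lipschitz and

$$\dot I=-2(I+k^2)+2\int_0^1(p\pi)'\,(K-B_t)\,dp=-2I+2\int p\,\pi\,dB_t .$$

The last equality is integration by parts. By (a), the last integral equals $m\,\mu(B_t)$. ∎

### Proof of Lemma 2

Let $F$ be tame. Since $\pi_F(\underline p)=\pi_F(1)$, the function $u(x)=\pi_F(e^x)/m(F)$ is Lipschitz on the circle obtained by joining the ends of $[-P,0]$. Call the joining point the *seam*. By (11),

$$J=\oint(u'^2+u^2)\,dx .$$

Consider an arc $[-\ell/2,\ell/2]$ with $u=1$ at both ends, and write $u=u_0+v$ with $u_0=\cosh x/\cosh(\ell/2)$. The cross term vanishes on integration by parts, so

$$\int(u'^2+u^2)=2\tanh(\ell/2)+\int(v'^2+v^2). \tag{12}$$

Cutting the circle at one maximizer gives $J\ge J_1$. Cutting it at the peaks of (3) gives $J=J_n$ on $\Gamma_n$. On $\Gamma_\infty$ we have $u\equiv1$ and $J=P$.

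*Monotonicity.* By Lemma 1(b),

$$\dot J=\frac{2R}{m}\Big(\frac{\mu(B)}R-J\Big). \tag{13}$$

Fix a time at which Lemma 1(a) holds, so that $R>0$. Put $y=K-B$ and $z(x)=e^xy(e^x)/R$. We have $\int_0^1y\,dp=k+\mu(B)$ and $\int_0^{\underline p}y\,dp=k$. Integration by parts and Lemma 1(a) give

$$\int_0^1py^2\,dp=\frac{k^2}2+\int p^2(K-\widetilde B)\,dB=\frac{k^2}2+R\,\mu(B),$$

while $\int_0^{\underline p}py^2\,dp=k^2/2$. Hence $\oint z=\oint z^2=\mu(B)/R$, and so

$$\frac{\mu(B)}R=\oint(2z-z^2)\,dx. \tag{14}$$

Let $S$ be the image of the support of $B$ on the circle, and call the components of its complement *gaps*. On each gap, $z$ is a constant multiple of $e^x$. This is also true across the seam, because $\underline pK=k$.

At each point of $S$ other than the seam, Lemma 1(a) gives

$$z(x-)+z(x+)=2. \tag{15}$$

If the seam lies in $S$, then both $\underline p$ and $1$ are maximizers. Lemma 1(a) gives $R\le k$ at the first and $R\ge k$ at the second. So $R=k$, neither price is an atom of $B$, and $z$ is continuous at the seam with value 1. Thus (15) holds on all of $S$.

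On a gap $(-\ell/2,\ell/2)$ with $z=\alpha e^x$,

$$\int(2z-z^2)=4\alpha\sinh(\ell/2)-\alpha^2\sinh\ell\le2\tanh(\ell/2).$$

Equality requires $\alpha=1/\cosh(\ell/2)$, in which case $z$ rises from $1-\tanh(\ell/2)$ to $1+\tanh(\ell/2)$ across the gap. On $S$ we have $2z-z^2\le1=u^2$. Together with (12) and (14), this yields

$$\frac{\mu(B)}R\ \le\ |S|+\sum_{\text{gaps}}2\tanh(\ell/2)\ \le\ J. \tag{16}$$

By (13), $\dot J\le0$.

*Equality in (16).* If there is no gap, then $u\equiv1$ and $F=F^*$. Otherwise take a gap of length $\ell$ with right endpoint $x$. By (15), $z(x+)=1-\tanh(\ell/2)<1$. Hence (15) fails at all points slightly to the right of $x$, and $x$ is the left endpoint of a gap. The value of $z(x+)$ forces that gap to have length $\ell$ too.

Continuing around the circle, we find that $S$ consists of $n$ equally spaced points. By (12), $u$ is a hyperbolic cosine on each gap, so $F\in\Gamma_n$ and $S$ is the set of its peaks. Since $z$ jumps at every point of $S$, no peak is at the seam.

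*Motion when $J$ is constant.* Now equality holds for almost every $t$ in the interval. The $J_n$ are distinct, so $n$ is fixed and $\mu(B_t)=J_nR(t)$. By continuity $F_t\in\Gamma_n$ throughout. For $n=\infty$ we are done.

For finite $n$, write $F_t=C_n(\theta(t))$ with a continuous phase $\theta$ modulo $P/n$. The phase is zero exactly when there is a peak at the seam, and this happens only on a null set of times. When $0<\theta<P/n$, formula (3) gives

$$1-F_t(p)=\frac{ke^{-\theta(t)}}{1+\rho}\,(p^{-2}-1)\qquad\text{for }p>\hat p(\theta(t)).$$

For these prices $B_t(p)=1$, so $1-F_t(p)$ decays at rate one. Hence $\dot\theta=1$.

Every component of $\{\theta\ne0\}$ therefore has length $P/n$, unless it is cut off by an end of the time interval. The null set $\{\theta=0\}$ is then locally finite, and $\theta(t)-t$ is constant modulo $P/n$. ∎

### Proof of Lemma 3

Give the 1-Lipschitz maps from $\mathbb R$ to distributions the topology of locally uniform convergence. This is a compact metrizable space. The set $\mathcal X$ of entire limit paths is invariant under time shifts, and it is closed by a diagonal argument.

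The map $F\mapsto J(F_0)$ is continuous on $\mathcal X$. Indeed, $I$ is bounded on tame distributions, so Lemma 1(b) gives

$$I(F_0)=2\int_{-\infty}^0e^{2t}\,m(t)\,\mu(B_t)\,dt,\qquad \mu(B_t)=\mu(F_t)+\frac{d}{dt}\mu(F_t).$$

Under convergence in $\mathcal X$, the function $m$ converges locally uniformly and $\mu(B_t)$ converges weakly.

By Tietze's theorem, extend this map to a continuous function $V$ on the whole space. Extend each $F^j$ as a constant to negative times, and put $v^j(t)=V(F^j_{t+\cdot})$.

Fix times $s_j\to\infty$ and a number $\alpha\notin\{J_1,J_2,\dots,J_\infty\}$. For large $j$ and all $t\ge s_j$,

$$v^j(t)\le\alpha\quad\text{implies}\quad v^j(t+1)\le\alpha .$$

Otherwise some entire limit path would have $J(F_0)\le\alpha\le J(F_1)$. Then $J\equiv\alpha$ on $[0,1]$, contrary to Lemma 2.

Suppose now that for all large $j$ we have $v^j\le\alpha$ at some time after $s_j$. Then $v^j\le\alpha$ at some point of every later unit interval. Since $J$ is nonincreasing on limit paths, it follows that

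$$\limsup_{j\to\infty}\ \limsup_{t\to\infty}v^j(t)\le\alpha. \tag{17}$$

Pass to a subsequence on which $\liminf_tv^j(t)$ converges, say to $\alpha_0$. Then (17) holds for every admissible $\alpha>\alpha_0$. So there are $T_j\to\infty$ with $\sup_{t\ge T_j-j}|v^j(t)-\alpha_0|\to0$. Every limit taken at times $t_j\ge T_j$ has $J\equiv\alpha_0$. By Lemma 2, $\alpha_0=J_n$ for some $n$, and the limit is a shift of $C_n$.

If $F^j_0\to G$, first pass to a subsequence that converges to a forward limit path $F$. Choose $s_j\to\infty$ so slowly that $d(F^j_{s_j},F_{s_j})\to0$. On tame distributions $m$ is continuous, and $I$ is lower semicontinuous because it is a squared $L^2$ norm of the density. Since $J(F_{s_j})\le J(G)$, we obtain $\limsup v^j(s_j)\le J(G)$. Now (17) gives $J_n\le J(G)$. ∎

### Proof of Theorem 1

The sets $\Gamma_n$ are compact and disjoint, and they converge to $\{F^*\}$. Choose $r>0$ smaller than the distance from $\Gamma_1$ to their union over $2\le n\le\infty$. We use two facts.

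**(A)** A forward limit path that starts on $\Gamma_1$ is a shift of $C_1$. Indeed, $J$ starts at its minimum and cannot increase, so Lemma 2 applies.

**(B)** An entire limit path that is within $r$ of $\Gamma_1$ for all $t\le0$ is a shift of $C_1$. To see this, note that $J(F_t)$ is bounded and monotone, so it converges as $t\to-\infty$. Shifts of the path toward $-\infty$ accumulate at an element of $\mathcal X$ on which $J$ is constant at this limit. That element is within $r$ of $\Gamma_1$, so the constant is $J_1$. Hence $J\equiv J_1$ on the original path.

*Part (i).* We first prove stability:

**(S)** For every $\varepsilon'\in(0,r]$ there is a $\delta'>0$ such that, if $\eta,1/N<\delta'$, a path starting within $\delta'$ of $\Gamma_1$ stays within $\varepsilon'$ of it.

If (S) failed, there would be a vanishing sequence whose initial states approach $\Gamma_1$ and which first reaches distance $\varepsilon'$ at times $t_j$. A bounded subsequence of $t_j$ contradicts (A), and $t_j\to\infty$ contradicts (B).

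Let $r_0$ be the $\delta'$ that corresponds to $\varepsilon'=r$. If (i) failed, there would be a vanishing sequence staying within $r$ of $\Gamma_1$, and times $t_j\to\infty$ at which no phase works. Its entire limit contradicts (B).

*Part (ii).* We use Theorem 6 of Horn (1970), which reads as follows. Let $S_0\subset S_1\subset S_2$ be nonempty convex subsets of a Banach space, with $S_0,S_2$ compact and $S_1$ open relative to $S_2$. Let $\Phi$ map $S_2$ continuously into the space. Suppose that, for some integer $i_0\ge1$, $\Phi^i(S_1)\subset S_2$ for $1\le i<i_0$ and $\Phi^i(S_1)\subset S_0$ for $i_0\le i<2i_0$. Then $\Phi$ has a fixed point in $S_0$.

Along $C_1$, the mean price has derivative $\hat p-\mu$. Choose a small $\theta_0>0$ such that $G=C_1(\theta_0)$ satisfies $\hat p(\theta_0)>\mu(G)$, and let $\Sigma=\{F:\mu(F)=\mu(G)\}$. If $F\to G$, $\eta\to0$ and $1/N\to0$, then $\pi_F\to\pi_G$ uniformly. As $\pi_G$ has the unique maximizer $\hat p(\theta_0)$, we get $\mu(L[F])\to\hat p(\theta_0)$.

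There is therefore a closed ball $U$ around $G$ on which the mean price strictly increases under (2), for all small $\eta$ and $1/N$. Shrink $U$ so that $\Gamma_1\cap\Sigma\cap U=\{G\}$. Fix a small $s\in(0,\varepsilon)$ such that $C_1(\theta_0+t)$ is interior to $U$ for $|t|\le s$, and

$$\mu(C_1(\theta_0-s))<\mu(G)<\mu(C_1(\theta_0+s)).$$

Let $S_2\subset L^1[0,1]$ consist of the distributions on the menu that lie in $\Sigma$ and satisfy $d(F,G)\le r_2$. By (A), if $r_2$, $\eta$ and $1/N$ are small, all paths from $S_2$ are as close as we wish to $C_1(\theta_0+t)$ for $0\le t\le P+s$. Each then crosses $\Sigma$ exactly once during $[P-s,P+s]$, inside $U$ and at positive speed. The crossing point $\Phi(F)$ is continuous in $F$.

Define $S_1$ and $S_0$ in the same way, by $d(F,G)<r_1$ and $d(F,G)\le r_1/2$. They are nonempty on fine grids, since mass can be split between neighboring grid points without changing the mean.

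By compactness, points of $\Sigma\cap U$ that are close to $\Gamma_1$ are close to $G$. By (S), we can thus fix $r_1<\min(r_0,r_2)$ so that all iterates of $S_1$ remain in $S_2$. By part (i), after reducing $\eta$ and $1/N$ further, all sufficiently high iterates of $S_1$ lie in $S_0$.

Horn's theorem gives a fixed point, and hence a path with a period in $[P-s,P+s]$. This is its least period. Indeed, the mean price strictly increases during $[0,s]$ and during $[P-s,P+s]$, and in between the path is close to a part of $\Gamma_1$ bounded away from $G$. By part (i), the path $\varepsilon$-follows $C_1$.

*Part (iii).* Represent the state by a vector $x$ in the $N$-dimensional simplex. Profits are $Wx$, where

$$W_{il}=p_i\big(k+\mathbf 1_{l>i}+\tfrac12\mathbf 1_{l=i}\big).$$

If $w$ is the vector of logit probabilities, its Jacobian is $\eta^{-1}(\operatorname{diag}w-ww^{\top})W$. This matrix maps into the tangent space of the simplex, so its trace on that space is its full trace. The divergence of (2) is therefore

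$$\frac{D(L[F])}{\eta}-N,\qquad\text{where } D(L)=(k+\tfrac12)\,\mu(L)-\Pi(L).$$

The simplex is forward invariant. By Liouville's formula, the average of $\exp\big(\int_0^T\text{divergence}\,dt\big)$ over initial states is at most one. Hence the fraction of initial states for which the exponent exceeds $2\ln T$ is at most $T^{-2}$. Apply the Borel–Cantelli lemma over integers $T$, and note that $D$ is bounded. For almost every initial state,

$$\limsup_{T\to\infty}\frac1T\int_0^TD(L[F_t])\,dt\le N\eta\le\frac\kappa2. \tag{18}$$

If (iii) failed, there would be a vanishing sequence of paths that satisfy (18) and do not $\varepsilon$-follow $C_1$. Take the subsequence given by Lemma 3. Its index $n$ cannot be 1, so $n\ge2$.

We have $k+\frac12=1/J_1$ and $J_2/J_1=1+\tanh^2(P/4)$. Every $C_n$ has $P$ as a period, so over a time window of length $P$ we have $\int R=\int m\ge kP$. By Lemmas 1(c) and 2, the average of $D(L[F^j_t])$ over any windows of length $P$ starting after $T_j$ has lower limit at least

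$$(J_n/J_1-1)\,k\ge\kappa .$$

For large $j$, all these averages exceed $3\kappa/4$. This contradicts (18). ∎

### Proof of Theorem 2

Otherwise there is a vanishing sequence in which no path $\varepsilon$-follows any $C_n$. Take the subsequence, the index $n$ and the times $T_j$ from Lemma 3. Choose $t_j\ge T_j$ at which no phase of $C_n$ works. A limit of $F^j_{t_j+\cdot}$ is a shift of $C_n$, which is a contradiction. ∎

### Proof of Proposition 1

Let $F$ be a rest point. It has a continuous positive density $f$. As $\eta\to0$, rest points converge uniformly to $F^*$, because by Lemma 2 this is the only constant limit path. Put

$$a(p)=\int_0^pu\,dF(u),\qquad \varphi(w)=\int e^{w\,a(p)}\,dF(p),\quad w\in\mathbb C.$$

For $F^*$ we have $a(p)=k\ln(p/\underline p)$ on the support. So $\varphi$ converges locally uniformly to

$$K\,\frac{e^{(kw-1)P}-1}{kw-1}.$$

This limit vanishes at $w_0=(1+i\omega)/k$ for any real $\omega\neq0$ with $e^{i\omega P}=1$. By Hurwitz's theorem, $\varphi$ has a zero $w$ that tends to $w_0$ as $\eta\to0$. Define

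$$Z(p)=e^{-wa(p)}\int_0^pe^{wa}\,dF .$$

Then $Z(0)=Z(1)=0$ and $Z'=f\,(1-wpZ)$, which is not identically zero. Integrating gives $\int pZ\,dF=1/w$.

Equation (2) is a smooth differential equation on the continuous functions with integral one, equipped with the supremum norm. Its linearization at $f$ is minus the identity plus a compact operator. The linearization maps $Z'$ to

$$-\frac f\eta\Big(pZ-\int pZ\,dF\Big)-Z'=\Big(\frac1{\eta w}-1\Big)Z' .$$

Since $\operatorname{Re}(1/w_0)>0$, this eigenvalue has positive real part for small $\eta$. A rest point of a smooth equation in a Banach space is unstable if the spectrum of its linearization in the open right half-plane is a nonempty spectral set (Henry 1981, Theorem 5.1.3). So $f$ is unstable in the supremum norm, and small perturbations of it are positive densities.

Instability in $d$ follows. If such a path stayed $d$-close to the Lipschitz distribution $F$, it would stay uniformly close to it. The density of $L[F_t]$ would then stay uniformly close to $f$, and by (2) so would the density of $F_t$. ∎

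### Proof of Proposition 2

Choose $G_1\in\Gamma_1$ whose profit is maximized at a maximizer of $\pi_G$. For small $s>0$, let $G'=(1-s)G+sG_1$. This distribution is tame, and $m(G')=(1-s)m(G)+s\,m(G_1)$. Since $\sqrt I$ is a norm of the density,

$$\sqrt{I(G')}\le(1-s)\sqrt{J_n}\,m(G)+s\sqrt{J_1}\,m(G_1)<\sqrt{J_n}\,m(G').$$

Thus $J(G')<J_n$. Now repeat the proof of Theorem 2, using the last statement of Lemma 3. ∎

### Proof of Proposition 3

By (4), the cycle solves $\dot F=B-F$ with $B_t$ the point mass at $\hat p(t)$. Averaging over a period shows that $\overline F$ is the distribution of $\hat p(t)$ when $t$ is uniform on $[0,P]$. Inverting $\hat p$ gives the stated formula.

In the variable $y=\ln(p/\sqrt{\underline p})\in[-h,h]$, the densities of $\overline F$ and $F^*$ are

$$\frac{e^{-y}}{2h\cosh y}\qquad\text{and}\qquad\frac{e^{-y}}{2\sinh h}.$$

The ratio of mean prices is therefore $h^{-2}\int_0^h\cosh y\,dy\int_0^h\operatorname{sech}y\,dy$. This equals the stated expression, exceeds one by the Cauchy–Schwarz inequality, and tends to infinity with $h$.

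Since $\Pi$ is convex, average profit over the cycle is at least

$$\Pi(\overline F)\ge\Pi(F^*)+\int_{\underline p}^1(K-F^*)(F^*-\overline F)\,dp=k+k\Big(\int y\,d\overline F-\int y\,dF^*\Big).$$

The two means of $y$ are

$$-\frac1h\int_0^hy\tanh y\,dy\qquad\text{and}\qquad-\frac{\int_0^hy\tanh y\,\cosh y\,dy}{\int_0^h\cosh y\,dy}=1-h\coth h .$$

This gives the stated bound. The first mean is strictly larger by Chebyshev's integral inequality, as $y\tanh y$ and $\cosh y$ are both strictly increasing. Finally, the bound is at least $h/2$. ∎

### Proof of Proposition 4

In the proof of Lemma 1, let $M^j_E$ be the largest profit at a grid price in $E$. Let $Q^j$ be $L^j_t$ conditioned on $E$ if $L^j_t(E)>0$, and otherwise a point mass at a maximizer in $E$. For almost every $t$, the derivative of $M^j_E$ equals the derivative of profit at each maximizer in $E$. So (7) holds. Also $L^j_t(E)=0$ whenever $M^j_E<M^j_{[0,1]}$.

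The remaining arguments for Lemmas 1–3 and Theorem 2 are unchanged. If $L_t$ is a point mass, then $D(L_t)=0$. Thus (18) holds, and the proof of Theorem 1(iii) applies. ∎

### Proof of Proposition 5

Consider sequences with $\eta_j,1/N_j,\lambda_j\to0$, along which $q^j_t$ converges locally uniformly to a constant $q\in(0,1)$. Carry out Step 1 of the proof of Lemma 1 in money units. The only change in (7) is an additional term of order $\lambda_j$, which disappears in the limit. Hence Lemmas 1 and 2, and facts (A) and (B), hold for these limit paths.

The cycles depend continuously on $q$, so the radius $r$ can be chosen uniformly on compact subsets of $(0,1)$. Reduce $\varepsilon$ so that $[q_1-\varepsilon,q_2+\varepsilon]\subset(0,1)$, $\varepsilon\le r$ on this interval, and $\overline H(q_1-\varepsilon)>0>\overline H(q_2+\varepsilon)$.

We claim that for small $\delta$, the share $q_t$ never reaches an end of this interval and $F_t$ never reaches distance $\varepsilon$ from $\Gamma_1^{q_t}$. Otherwise take a sequence with $\delta_j\to0$ and first such times $t_j$, and pass to a subsequence with $q^j_{t_j}\to q$. By (A) if $t_j$ is bounded, and by (B) if $t_j\to\infty$, the limit path is a shift of $C_1^q$.

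So for large $j$ it is $q^j$ that reaches an endpoint, and this forces $t_j\to\infty$. If the endpoint is $q_1-\varepsilon$, then

$$\frac{q^j_{t_j}-q^j_{t_j-P}}{\lambda_j}\longrightarrow P\,\overline H(q_1-\varepsilon)>0,$$

where $P$ is the period at that endpoint. Thus $q^j$ was below the endpoint at an earlier time, a contradiction. The other endpoint is symmetric. The final assertion follows from (B), as in Theorem 1(i). ∎
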